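# A short self-contained proof of the Pohoata–Zakharov bound for linear trifferent codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pohoata and Zakharov proved that, for large $n$, a linear perfect 3-hash code in $\mathbb F_3^n$ has dimension at most $(\frac14-\epsilon)n$ for an absolute constant $\epsilon>0$. We prove this in three paragraphs, with an explicit $\epsilon$. The proof quotes no theorem and uses no asymptotic estimate. The gain over $\frac14$ comes from one observation: $\mathbb F_3^{40}$ has exactly $3^4$ vectors of weight at most one, and any two of them differ in at most two places.

## 1. Introduction

A set $C\subseteq\mathbb F_3^n$ is *trifferent*, or a *perfect 3-hash code*, if for any three distinct $x,y,z\in C$ there is a coordinate $i$ with $\{x_i,y_i,z_i\}=\mathbb F_3$. It is *linear* if it is a subspace. The *weight* $\mathrm{wt}(x)$ is the number of nonzero coordinates of $x$.

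**Theorem.** *Every linear trifferent code $C\subseteq \mathbb F_3^n$ of dimension $k$ satisfies*
$$n\ \ge\ 4.02\,k-44 .$$
*In particular, $k\le\left(\frac14-\frac1{1000}\right)n$ whenever $n\ge 45000$.*

The second assertion is the main theorem of Pohoata and Zakharov [1], with explicit constants.

### Previous proofs

The proof in [1] passes through two auxiliary extremal problems about hyperplanes. It uses the Jamison–Brouwer–Schrijver theorem on affine blocking sets [2, 3], a random hyperplane argument, and the sphere-packing bound inside an extremal hyperplane section. It ends with an asymptotic estimate of a binomial coefficient.

The best known bound is $k\le n/4.55$ for large $n$, due to Bishnoi, D'haeseleer, Gijswijt and Potukuchi [4]. They show that linear trifferent codes are exactly the ternary minimal codes. These have minimum distance at least $2k-1$, by a theorem of Alfarano, Borello, Neri and Ravagnani [5]. The linear programming bound [6, 7] then gives the result. Scotti [8] obtained the bound for minimal codes independently.

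The simplest previous proof I know is that of Della Fiore and Dalai [9]. Following Calderbank, Frankl, Graham, Li and Shepp [10], they deduce the distance bound directly from Jamison's theorem. They then quote an asymptotic bound relating rate and distance. Plotkin's bound gives only $k\le(\frac14+o(1))n$. As they point out, a positive $\epsilon$ requires the further fact that Plotkin's bound is not tight at positive rates, and they get below $\frac14$ by quoting the linear programming bound. The Elias bound would also suffice. It rests in turn on the Johnson bound and on the entropy estimate for the volume of a Hamming ball.

### What is new

The contribution is a simpler proof. The constant is weaker than the one in [4].

The proof removes the ingredient that supplied $\epsilon$ in each earlier argument, namely an asymptotic coding bound beyond Plotkin's. Its place is taken by the identity $1+2\cdot40=3^4$. As a result, proving the bound $\frac14-\epsilon$ takes no more work than proving $\frac14$ by Plotkin's method. No linear programming, Johnson bound, entropy, binomial estimate or passage to a limit is needed, either in the text or behind a citation.

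The remaining ingredients are classical, and are proved where they are used.

- Step 1 is the known distance bound [5, 9, 10], proved by the Chevalley–Warning summation.
- Pigeonholing over cosets in Step 2 is the Bassalygo–Elias device [11].
- The averaging in Step 3 is Plotkin's [12].

The new point is the set to which the last two are applied: a product of many radius-one balls of fixed length with a full space. Products of a single large ball with a full space were used, together with entropy estimates, by Laihonen and Litsyn [13] and by Kaipa [14].

## 2. Proof of the theorem

We may assume $k\ge6$, since otherwise $4.02k-44$ is negative.

**Step 1. Every nonzero $u\in C$ has weight at least $2k-1$.**

Fix $j$ with $u_j\ne0$, and let $W=\{v\in C: v_j=0\}$, a subspace of dimension $k-1$. For $v\in W$ put
$$P(v)=\prod_{i\ne j}(1+u_iv_i)\in\mathbb F_3 .$$
If $v\neq0$, then $0,u,v$ are distinct codewords. So $\{u_i,v_i\}=\{1,-1\}$ for some $i$, necessarily different from $j$, and $P(v)=0$. Hence
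$$\sum_{v\in W}P(v)=P(0)=1 .$$
After choosing a basis of $W$, we may view $P$ as a polynomial of degree at most $\mathrm{wt}(u)-1$ in $k-1$ variables. In a monomial of degree less than $2(k-1)$, some variable has exponent $0$ or $1$. Such a monomial sums to zero over $\mathbb F_3^{k-1}$, because $\sum_{t\in\mathbb F_3}1=\sum_{t\in\mathbb F_3}t=0$. Therefore $\mathrm{wt}(u)-1\ge2(k-1)$.

**Step 2. Pigeonhole.**

Let $m=\lfloor (k-6)/36\rfloor$. Since $40m\le 2k-1\le n$, we can fix $m$ disjoint blocks of $40$ coordinates each. Let $A$ be the set of vectors in $\mathbb F_3^n$ with at most one nonzero entry in each block. There are $1+2\cdot40=3^4$ possibilities on each block, so
$$|A|=3^{4m}\cdot3^{\,n-40m}=3^{\,n-36m}\ \ge\ 3^6\cdot3^{\,n-k}.$$
As $C$ has $3^{n-k}$ cosets, some coset contains a set $B\subseteq A$ of $3^6=729$ vectors.

**Step 3. Averaging.**

Choose $x,y\in B$ independently and uniformly. With probability $\frac{728}{729}$, the difference $x-y$ is a nonzero codeword, and then it has weight at least $2k-1$ by Step 1.

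On the other hand, $x$ and $y$ differ in at most two places in each block. In a coordinate outside the blocks they differ with probability $1-p_0^2-p_1^2-p_2^2\le\frac23$, where $p_a$ is the proportion of vectors in $B$ with symbol $a$ in that coordinate. Thus
$$\frac{728}{729}\,(2k-1)\ \le\ \mathbb E\,\mathrm{wt}(x-y)\ \le\ 2m+\frac23(n-40m)\ =\ \frac23\,(n-37m).$$
Multiplying by $\frac32$ and using $36m\ge k-41$, we obtain
$$n\ \ge\ \frac{37}{36}(k-41)+3k-\frac{k}{243}-\frac32\ \ge\ \Big(4+\frac1{36}-\frac1{243}\Big)k-44\ \ge\ 4.02\,k-44 .$$
For $n\ge45000$ this gives $k\le (n+44)/4.02\le0.249\,n$. ∎

## 3. Remarks

Neither remark is needed for the theorem.

**Where $\epsilon$ comes from.** The usual proof of the asymptotic Plotkin bound fixes the values of about $k$ coordinates. In Step 2, this would mean allowing on each block the $81$ vectors supported on four prescribed coordinates. These have average distance $\frac83$, and Step 3 would end with $\frac23(n-36m)$, which does not beat rate $\frac14$. The $81$ vectors of weight at most one serve equally well for the pigeonhole principle, but their distances are at most $2$. This turns $36$ into $37$.

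**The bound without $\epsilon$ needs no polynomials.** The inequality $n\ge4(k-1)$ is due to [5], and it sharpens Proposition 1 of [1]. The proofs I know [4, 5, 15] rely on the polynomial method. Here is a direct one, for $k\ge1$.

Let $c\in C$ have maximum weight $w$, and let $Z$ be its set of zero coordinates. If $v\in C$ is not a multiple of $c$, then trifference of $c,v,-v$ gives an $i\in Z$ with $v_i\ne0$. So the restriction of $C$ to $Z$ has dimension $k-1$. Hence $|Z|\ge k-1$, and some $v\in C$ has at least $k-1$ nonzero entries in $Z$: add up a reduced echelon basis of the restriction.

Each coordinate outside $Z$ is nonzero in exactly two of the words $v,\ v+c,\ v-c$. Their average weight is therefore at least $k-1+\frac23w$, and it is at most $w$. Thus $w\ge3(k-1)$, and $n=w+|Z|\ge4(k-1)$.
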